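\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sA}{\mathbb A}
\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sol}{Sol}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\LOGCFL}{\mathrm{LOGCFL}}

\begin{document}

\title[CSPs of bounded strict width are in NC]{Infinite-domain constraint satisfaction problems of bounded strict width are in NC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the constraint satisfaction problem (CSP) of every $\omega$-categorical template of finite signature and bounded strict width can be solved in polylogarithmic parallel time. More precisely, $O(\log n\,(\log\log n)^2)$ rounds of reachability computations determine all constraints of bounded arity entailed by an instance with $n$ variables. The theorem covers every template with a quasi near-unanimity polymorphism within the scope of the Bodirsky--Pinsker conjecture, over any ground structure. For strict width $2$ a constant number of rounds decides the CSP, which is therefore in NL. We also exhibit a first-order reduct of the random ordered graph whose CSP is LOGCFL-complete.
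\end{abstract}

\maketitle

\section{Introduction}

\subsection{CSPs, local consistency, and strict width}

A relational structure $\sA$ of finite signature, called the \emph{template}, defines a decision problem $\Csp(\sA)$. Its input is a finite list of constraints $R(x_1,\dots,x_\ell)$, with $R$ a relation of $\sA$, and the question is whether some assignment of elements of $\sA$ to the variables satisfies all of them. The most widely used method for such problems is local consistency: one keeps a list of possible assignments for every small set of variables, and removes entries which contradict the other lists. The template has \emph{bounded width} if this detects every unsatisfiable instance. It has \emph{bounded strict width}~\cite{FV} if, in addition, every partial assignment respecting the final lists extends to a solution. The latter property is known in artificial intelligence as local consistency implying global consistency~\cite{Dechter}.

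Both properties give polynomial-time algorithms, but over finite domains they differ sharply in the resources they need. Horn satisfiability has bounded width and is P-complete, so its propagation is presumably inherently sequential. In contrast, finite templates of bounded strict width have their CSP in nondeterministic logarithmic space. This was shown by Dalmau and Krokhin~\cite{DK} for strict width $2$, and by Barto, Kozik, and Willard~\cite{BKW} in general.

\subsection{Strict width over infinite domains}

Many problems of temporal and spatial reasoning require an infinite template. The Bodirsky--Pinsker conjecture predicts a P versus NP-complete dichotomy for the first-order reducts of finitely bounded homogeneous structures, all of which are $\omega$-categorical (see~\cite{Book}). Bodirsky and Dalmau~\cite{BD} characterized bounded strict width of $\omega$-categorical templates by quasi near-unanimity polymorphisms. Wrona~\cite{WronaSTACS,WronaLICS} and Nagy and Pinsker~\cite{NP} then bounded the \emph{number of variables} that the consistency algorithm has to inspect at once; in~\cite{NP} this is done for first-order expansions of $k$-neoliberal structures with finite duality.

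These results leave the complexity of the CSP where~\cite{BD} placed it, namely in P. We know of no better general upper bound, and in particular of no result excluding a P-complete template of bounded strict width. Here we bound the \emph{length} of the propagation, and we do so for all $\omega$-categorical templates. Our unit is one round of \emph{path closure} (Definition~\ref{def:closure}), in which all consequences that can be derived along a path of bounded width are added simultaneously. One round amounts to polynomially many reachability tests.

\begin{theorem}\label{thm:main}
Let $\sA$ be an $\omega$-categorical structure of finite signature and strict width $m\geq 2$. For every instance of $\Csp(\sA)$ with $n$ variables,
\[
O\bigl(\log n\,(\log\log n)^2\bigr)
\]
rounds of path closure compute the projections of the set of solutions onto all sets of at most $m+1$ variables. In particular, $\Csp(\sA)$ is in $\NC^4$.
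\end{theorem}

The following consequence also has a purely combinatorial part.

\begin{corollary}\label{cor:main}
Let $\sA$ be an $\omega$-categorical structure of finite signature with a quasi near-unanimity polymorphism. Then $\Csp(\sA)$ is in $\NC^4$, and hence is not P-complete unless $\mathrm P=\NC$. Every unsatisfiable instance with $n$ variables admits a homomorphism from an unsatisfiable instance of pathwidth $O(\log n\,(\log\log n)^2)$.
\end{corollary}

For strict width $2$, where path consistency implies global consistency, the theorem of Dalmau and Krokhin extends in full.

\begin{theorem}\label{thm:two}
Let $\sA$ be an $\omega$-categorical structure of finite signature with a ternary quasi near-unanimity polymorphism. Then $\sA$ has bounded pathwidth duality, and $\Csp(\sA)$ is in $\NL$.
\end{theorem}

We do not prove membership in $\NL$ for strict width $m\geq3$; whether it holds remains open. One cannot expect to settle this by transferring the finite-domain picture of Larose and Tesson~\cite{LT}, in which every CSP is either in $\NL$ or hard for P or for some class $\mathrm{Mod}_p\mathrm L$. Indeed, a further complexity occurs within the scope of the Bodirsky--Pinsker conjecture.

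\begin{proposition}\label{prop:logcfl}
There is a first-order reduct of the random ordered graph, of finite signature, whose CSP is $\LOGCFL$-complete.
\end{proposition}

The proofs for finite templates repeatedly shrink the domains of the variables, and their bounds depend on the size of the domain. In an infinite template, naming an element creates new orbits, and this induction has no reason to end. Our proof of Theorem~\ref{thm:main} instead \emph{weakens} derivations. Call a derived fact large if it needs more than half of the constraints. Logarithmically many constraints suffice to meet chosen derivations of all large facts. Deleting them makes each of these facts lose strength, which by $\omega$-categoricity can happen only boundedly often. Strict width then allows us to restore the deleted constraints at the cost of one round and of solving an instance with logarithmically many variables.

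\subsection{Related work}

The connection between bounded pathwidth duality, linear Datalog, and $\NL$ is due to Dalmau~\cite{Dalmau}. Our proof of Theorem~\ref{thm:two} follows the induction on domain size of~\cite{DK}, counting orbits instead of elements. Lemmas~\ref{lem:decomp} and~\ref{lem:complete} are the classical arguments of~\cite{BP,FV,BD}, included for completeness. Ullman and Van Gelder~\cite{UVG} placed Datalog programs with polynomial-size derivation trees in $\NC$; we make no assumption on the size of derivations. The use of a small set meeting all long derivations is reminiscent of the transitive closure algorithm of Ullman and Yannakakis~\cite{UY}.

Further bounds on relational width within the Bodirsky--Pinsker conjecture were obtained from canonical polymorphisms in~\cite{MNPW}, and from chains of quasi J\'onsson operations in~\cite{Wrona24,NPW}. At the bottom of the complexity scale, Dorochko and Wrona~\cite{DW} proved that CSPs of first-order expansions of finitely bounded homogeneous model-complete cores are first-order definable or L-hard.

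\section{Preliminaries}

\subsection{Relational structures and orbits}

Structures are relational, non-empty, and at most countable, and their relations have positive arity. A structure $\sA$ with domain $A$ is \emph{$\omega$-categorical} if $\Aut(\sA)$ has finitely many orbits on $A^k$ for every $k$. A relation is \emph{pp-definable} in $\sA$ if it can be defined from the relations of $\sA$ and equality by conjunction and existential quantification. We view relations as subsets of $A^S$ for a finite set $S$. Every pp-definable relation is a union of orbits. Hence, if $\sA$ is $\omega$-categorical, there are finitely many pp-definable subsets of $A^S$, and any intersection of such sets is pp-definable.

\subsection{Instances and pathwidth}

We identify an instance of $\Csp(\sA)$ with a finite structure in the signature of $\sA$, and its solutions with the homomorphisms to $\sA$. A \emph{path decomposition} of an instance is a sequence of sets of variables, called \emph{bags}, such that the variables of every constraint lie together in some bag, and the bags containing any given variable form a non-empty interval. The \emph{pathwidth} is the least possible size of a largest bag, minus one. The template has \emph{bounded pathwidth duality} if there is a constant $c$ such that every unsatisfiable instance admits a homomorphism from an unsatisfiable instance of pathwidth at most $c$.

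The class $\NC^i$ consists of the problems decided by logspace-uniform circuits of bounded fan-in, polynomial size, and depth $O(\log^i n)$, and $\NC$ is their union. We use that $\NL\subseteq\NC^2$ and that $\NL$ is closed under complement~\cite{Imm,Sze}.

\subsection{Polymorphisms}

A \emph{polymorphism} of $\sA$ is a homomorphism from a finite power of $\sA$ to $\sA$. Polymorphisms preserve all pp-definable relations. An operation $f$ of arity at least $3$ is a \emph{quasi near-unanimity operation} if
\[
f(y,x,\dots,x)=f(x,y,x,\dots,x)=\dots=f(x,\dots,x,y)=f(x,\dots,x)
\]
for all $x,y$. It is \emph{near-unanimous on} a set $B$ if all these values equal $x$ whenever $x,y\in B$. We use strict width only through the following characterization.

\begin{theorem}[Bodirsky and Dalmau~\cite{BD}]\label{thm:BD}
Let $m\geq2$. An $\omega$-categorical structure $\sA$ of finite signature has strict width $m$ if, and only if, for every finite $B\subseteq A$ it has a polymorphism of arity $m+1$ which is near-unanimous on $B$.
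\end{theorem}

\begin{lemma}\label{lem:decomp}
Let $\sA$ be as in Theorem~\ref{thm:BD} and of strict width $m$, let $Z\neq\emptyset$ be finite, and let $R\subseteq A^Z$ be pp-definable. If $g\in A^Z$ agrees with some element of $R$ on every non-empty subset of $Z$ of size at most $m$, then $g\in R$.
\end{lemma}

\begin{proof}
We use induction on $|Z|$, the case $|Z|\leq m$ being trivial. Choose distinct $z_1,\dots,z_{m+1}\in Z$. The induction hypothesis, applied to projections of $R$, gives $g_i\in R$ agreeing with $g$ outside $z_i$. A polymorphism which is near-unanimous on the values of the $g_i$ maps $(g_1,\dots,g_{m+1})$ to $g$.
\end{proof}

\begin{lemma}\label{lem:core}
If an $\omega$-categorical structure of finite signature has a quasi near-unanimity polymorphism of arity $m+1$, then it is homomorphically equivalent to an $\omega$-categorical structure of strict width $m$.
\end{lemma}

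\begin{proof}
By~\cite{Cores}, the structure is homomorphically equivalent to an $\omega$-categorical structure in which every endomorphism agrees with an automorphism on any given finite set. Composing with the two homomorphisms, we obtain a quasi near-unanimity polymorphism $f$ of this structure. If the automorphism $\alpha$ agrees with $x\mapsto f(x,\dots,x)$ on a finite set $B$, then $\alpha^{-1}\circ f$ is near-unanimous on $B$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

Throughout this section, $\sA$ is an $\omega$-categorical structure of finite signature and strict width $m\geq2$. We put
\[
k:=m+1,\qquad w:=2mk+m,
\]
and let $\tau$ be the number of orbits of $\Aut(\sA)$ on $A^k$. There are at most $\tau$ orbits on $A^S$ whenever $|S|\leq k$.

\subsection{Systems and path closure}

Let $V$ be a finite set of variables. A \emph{scope} is a non-empty subset of $V$ with at most $k$ elements.

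\begin{definition}
A \emph{system} on $V$ is a family $D=(D_S)$, indexed by the scopes, of pp-definable relations $D_S\subseteq A^S$. A scope $S$ is a \emph{constraint} of $D$ if $D_S\neq A^S$. A \emph{solution} of $D$ is a map $g\colon V\to A$ with $g|_S\in D_S$ for all $S$, and $\Sol_S(D)$ is the set of restrictions of solutions to $S$.
\end{definition}

We write $D\subseteq D'$ for componentwise inclusion, and $D|_Y$ for the system on $Y\subseteq V$ given by the scopes inside $Y$. An instance of $\Csp(\sA)$ determines a system as follows. If $|S|\leq m$, then $D_S$ is the intersection of the projections onto $S$ of all constraints of the instance that involve every variable of $S$. If $|S|=k$, then $D_S=A^S$. By Lemma~\ref{lem:decomp}, this system has the same solutions as the instance. Each $D_S$ is described by a constant number of bits, one per orbit, and the system is computable in logarithmic space.

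\begin{definition}\label{def:closure}
A \emph{path pattern} rooted at a scope $S$ consists of
\begin{itemize}
\item a finite set $W$ of \emph{copies}, a map $\pi\colon W\to V$, and a subset $W_0\subseteq W$ mapped bijectively onto $S$;
\item a collection of non-empty subsets of $W$, called \emph{atoms}, each of size at most $k$ and mapped injectively by $\pi$;
\item a sequence of bags, each a subset of $W$ of size at most $w$ containing $W_0$, such that every atom lies in a bag and the bags containing any given copy form a non-empty interval.
\end{itemize}
If $\pi$ is injective on $Z$, we identify $A^Z$ with $A^{\pi(Z)}$. A \emph{realization} of the pattern in a system $D$ is a map $h\colon W\to A$ with $h|_Z\in D_{\pi(Z)}$ for every atom $Z$.

The \emph{path closure} $\Gamma(D)$ is defined by letting $f\in\Gamma(D)_S$ if every path pattern rooted at $S$ has a realization $h$ in $D$ with $h|_{W_0}=f$.
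\end{definition}

\begin{observation}\label{obs:gamma}
The family $\Gamma(D)$ is a system, satisfies $\Gamma(D)\subseteq D$, and has the same solutions as $D$. If $D'$ is a system on $Y\subseteq V$ and $D|_Y\subseteq D'$, then $\Gamma^r(D)|_Y\subseteq\Gamma^r(D')$ for all $r\geq0$.
\end{observation}

\begin{proof}
Every pattern defines a pp-definable relation on its root, and the pattern with the single atom $W_0$ defines $D_S$. A solution $g$ yields the realization $g\circ\pi$ of every pattern. Finally, a pattern over $Y$ is a pattern over $V$, and its realizations in $D$ are realizations in $D'$; the last statement follows by induction on $r$.
\end{proof}

\begin{lemma}\label{lem:round}
Given $D$, a scope $S$, and an orbit $O\subseteq A^S$, it can be decided in $\NL$ whether $O\subseteq\Gamma(D)_S$.
\end{lemma}

\begin{proof}
We decide the complement by guessing a pattern from left to right. We store the images under $\pi$ of the copies in the current bag, and the set of orbits of those assignments to the bag which extend to a realization of the part guessed so far. A step introduces a copy, forgets a copy outside $W_0$, or imposes an atom. Its effect on the stored set of orbits is given by a fixed finite table. We accept when the projection of the stored set onto $W_0$ misses $O$. Only $O(\log|V|)$ bits are stored.
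\end{proof}

\subsection{Derivations}

\begin{definition}
A \emph{derivation} for a system $D$ is a finite rooted tree $T$ in which every node has at most two children, every node $u$ is labelled by a scope $\beta(u)$, and some of the leaves are \emph{marked}. We associate a relation $U_T(u)\subseteq A^{\beta(u)}$ with every node:
\begin{itemize}
\item if $u$ is a leaf, then $U_T(u)$ is $D_{\beta(u)}$ if $u$ is marked, and $A^{\beta(u)}$ otherwise;
\item if $u$ is not a leaf, then $f\in U_T(u)$ if for every child $v$ of $u$, some element of $U_T(v)$ agrees with $f$ on $\beta(u)\cap\beta(v)$.
\end{itemize}
The \emph{fact} at $u$ is the pair $(\beta(u),U_T(u))$, and $T$ \emph{derives} the fact at its root.
\end{definition}

The relations $U_T(u)$ are pp-definable. Every map $V\to A$ that satisfies $D_{\beta(u)}$ for all marked leaves $u$ restricts to an element of each of them. Removing marks can only enlarge them.

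A derivation can be unfolded. Its \emph{copies} are the pairs $(x,u)$ with $x\in\beta(u)$, where $(x,u)$ and $(x,v)$ are identified whenever $u$ and $v$ are adjacent. Let $W(u)$ be the set of copies occurring at $u$, and let $\pi(x,u):=x$. Then $\pi$ maps $W(u)$ bijectively onto $\beta(u)$, and the nodes at which a given copy occurs form a subtree. A \emph{realization} of $T$ is a map $h$ from the copies to $A$ with $h|_{W(u)}\in D_{\beta(u)}$ for every marked leaf $u$. By induction, $U_T(u)$ is the set of restrictions to $W(u)$ of the realizations of the subtree rooted at $u$.

\begin{lemma}\label{lem:complete}
For every scope $S$, the fact $(S,\Sol_S(D))$ has a derivation.
\end{lemma}

\begin{proof}
Let $E_S$ be the intersection of all $U$ such that $(S,U)$ has a derivation. Two such derivations can be joined under a new root labelled $S$, and there are finitely many such $U$. Hence $(S,E_S)$ has a derivation. Clearly $\Sol_S(D)\subseteq E_S\subseteq D_S$. Placing a new root above a derivation shows that for scopes $S'\subseteq S$, the projection of $E_S$ onto $S'$ equals $E_{S'}$.

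Call a map $g\colon Z\to A$, with $\emptyset\neq Z\subseteq V$, \emph{good} if $g|_S\in E_S$ for all scopes $S\subseteq Z$. The elements of every $E_S$ are good, and good maps on $V$ are solutions. It therefore suffices to extend a good map $g$ on $Z$ to a good map on $Z\cup\{x\}$, for any $x\notin Z$. We use induction on $|Z|$. If $|Z|\leq m$, this is possible since $E_{Z\cup\{x\}}$ projects onto $E_Z$.

Otherwise, choose distinct $z_1,\dots,z_k\in Z$, and for each $i$ a value $a_i$ for $x$ which extends $g|_{Z\setminus\{z_i\}}$ to a good map. For every $S\subseteq Z$ with $|S|\leq m$ and every $i$, there is then $g_{S,i}\in E_{S\cup\{x\}}$ which sends $x$ to $a_i$ and agrees with $g$ on $S\setminus\{z_i\}$. Let $f$ be a $k$-ary polymorphism which is near-unanimous on the values of all the $g_{S,i}$. Then $f(g_{S,1},\dots,g_{S,k})\in E_{S\cup\{x\}}$ agrees with $g$ on $S$ and sends $x$ to $f(a_1,\dots,a_k)$. This value does not depend on $S$, and gives the required extension.
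\end{proof}

\begin{definition}
For $N\geq0$, let $\rho(N)$ be the least $r$ such that $\Gamma^r(D)_S=\Sol_S(D)$ for every system $D$ with at most $N$ constraints and every scope $S$.
\end{definition}

The function $\rho$ is non-decreasing, and $\rho(0)=0$. When bounding the number of rounds needed for given $D$ and $S$, we may delete all variables which lie neither in $S$ nor in a constraint. This does not change $\Sol_S(D)$, and by Observation~\ref{obs:gamma} it can only enlarge $\Gamma^r(D)_S$. We may therefore assume that
\begin{equation}\label{eq:V}
|V|\leq k(N+1).
\end{equation}

\begin{lemma}\label{lem:poly}
We have $\rho(N)\leq\tau\,(k(N+1)+1)^k$.
\end{lemma}

\begin{proof}
Assume~\eqref{eq:V}. A round that changes the system removes an orbit from one of at most $(|V|+1)^k$ relations. Hence a system $D^*$ with $\Gamma(D^*)=D^*$ is reached within the stated number of rounds. For any two scopes $S,S'$, there is a path pattern rooted at $S$ with set of copies $S\cup S'$ and single atom $S'$. Thus every element of $D^*_S$ agrees on $S\cap S'$ with some element of $D^*_{S'}$. By induction from the leaves, $D^*_{\beta(u)}\subseteq U_T(u)$ for every node $u$ of every derivation $T$ for $D$. Now apply Lemma~\ref{lem:complete}.
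\end{proof}

\subsection{Restoring deleted constraints}

For a derivation $T$ and a set $X$ of constraints, let $T-X$ be obtained from $T$ by removing the mark from every leaf whose label belongs to $X$. A constraint may occur at a great many leaves. The next lemma shows that, nevertheless, the strength of $T$ can be recovered from the facts of $T-X$ by working only on the variables of $X$ and of the root.

\begin{lemma}\label{lem:restore}
Let $T$ be a derivation of $(S,U)$ for $D$, let $X$ be a set of constraints, and put $Y:=S\cup\bigcup X$. Let $D'\subseteq D$ be a system such that
\[
D'_{\beta(u)}\subseteq U_{T-X}(u)\quad\text{for every node $u$.}
\]
Then $\Sol_S\bigl(\Gamma(D')|_Y\bigr)\subseteq U$.
\end{lemma}

\begin{proof}
Let $g$ be a solution of $\Gamma(D')|_Y$. Let $Z$ be the set of copies which occur at the root or at a leaf whose mark was removed. Then $\pi(Z)\subseteq Y$. We show that $g\circ\pi|_Z$ extends to a realization of $T-X$. Since $g$ satisfies the constraints in $X$, this extension is also a realization of $T$, whence $g|_S\in U$.

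The restrictions to $Z$ of the realizations of $T-X$ form a pp-definable relation. By Lemma~\ref{lem:decomp}, it suffices to extend $g\circ\pi|_{Z_0}$ for every non-empty $Z_0\subseteq Z$ with $|Z_0|\leq m$. For each element of $Z_0$, choose a node at which it occurs. Let $P$ be the union of the paths from the root to these nodes, and let $P^+$ consist of the nodes of $P$ and their children. At each depth, $P$ has at most $m$ nodes and $P^+$ has at most $2m$.

We form a path pattern from the copies occurring in $P^+$, with atoms $W(u)$ for $u\in P^+$. Its $i$-th bag consists of $Z_0$ and of the copies at the nodes of $P^+$ of depth $i$. The bags have size at most $2mk+m=w$. The nodes of $P^+$ containing a given copy form a subtree, so their depths form an interval. Finally, we identify elements of $Z_0$ that have the same image under $\pi$, and take the resulting set as the root. The map $\pi$ remains injective on every atom, so this is a path pattern rooted at $\pi(Z_0)$.

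Since $g|_{\pi(Z_0)}\in\Gamma(D')_{\pi(Z_0)}$, there is a map $h$ on the copies of $P^+$ which agrees with $g\circ\pi$ on $Z_0$ and satisfies
\[
h|_{W(u)}\in D'_{\beta(u)}\subseteq U_{T-X}(u)\quad\text{for all }u\in P^+.
\]
For every node $u\in P^+$ without children in $P^+$, extend $h|_{W(u)}$ to a realization of the subtree of $T-X$ rooted at $u$. These subtrees contain all leaves of $T$, and each shares only the copies in $W(u)$ with the rest of the tree. The extensions therefore combine with $h$ to a realization of $T-X$.
\end{proof}

\subsection{Weakening derivations}

Fix $N\geq1$ and a system $D$ on $V$ with at most $N$ constraints, and assume~\eqref{eq:V}. The number of possible facts is at most
\[
Q:=2^\tau\,(k(N+1)+1)^k .
\]
Put $q:=\lfloor\log_2Q\rfloor+1$.

\begin{definition}
A fact $(S,U)$ is \emph{small} if there is a set of at most $N/2$ constraints of $D$ such that every map $V\to A$ satisfying these constraints restricts to an element of $U$. Otherwise it is \emph{large}. For $0\leq j\leq\tau$, a derivation $T$ is \emph{$j$-weak} if $U_T(u)$ contains at least $j$ orbits whenever the fact at $u$ is large.
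\end{definition}

Every derivation is $0$-weak. The fact $(S,A^S)$ is small, so a $\tau$-weak derivation contains no large fact. If $(S,U)$ is small and $U\subseteq U'$, then $(S,U')$ is small. Consequently, the class of $j$-weak derivations is closed under removing marks. It is also closed under taking the subtree rooted at a node. Finally, it is closed under replacing such a subtree by a $j$-weak derivation of the same fact, since this does not change the facts at the other nodes.

\begin{lemma}\label{lem:weaken}
Let $j<\tau$, and suppose that a fact has a $j$-weak derivation. Then it has a derivation $T$ such that $T-X$ is $(j+1)$-weak for some set $X$ of at most $q$ constraints.
\end{lemma}

\begin{proof}
Call a $j$-weak derivation \emph{optimal} if, among the $j$-weak derivations of the same fact, it has the fewest marked leaves, and subject to this the fewest nodes. By the closure properties above, every subtree of an optimal derivation is optimal. Moreover:
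\begin{itemize}
\item[($*$)] removing at least one mark from an optimal derivation strictly enlarges the relation at its root.
\end{itemize}
Otherwise we would have a $j$-weak derivation of the same fact with fewer marked leaves.

For every fact $\varphi$ that has a $j$-weak derivation, we fix an optimal derivation $T_\varphi$ in such a way that the subtree of $T_\varphi$ rooted at any node with fact $\psi$ is $T_\psi$. This is done by induction on the number of nodes of the optimal derivations of $\varphi$: take any of them, and replace the subtrees at the children of its root by the derivations already fixed for their facts.

Let $L_\varphi$ be the set of constraints labelling marked leaves of $T_\varphi$. If $\varphi$ is large, then $|L_\varphi|>N/2$. Hence, for every non-empty family of large facts, some constraint belongs to $L_\varphi$ for more than half of its members. There are at most $Q$ facts, so choosing such constraints successively gives a set $X$ of at most $q$ constraints which meets $L_\varphi$ for every large $\varphi$ under consideration.

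Let $T$ be the derivation fixed for the given fact, and let $u$ be a node whose fact in $T-X$ is large. Its fact $\psi$ in $T$ is then large too, so $U_T(u)$ contains at least $j$ orbits. The subtree of $T$ rooted at $u$ is $T_\psi$, and it has a marked leaf with label in $X$. By~($*$), $U_{T-X}(u)$ strictly contains $U_T(u)$, and therefore contains at least $j+1$ orbits.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

With $q$ as above, put $M(N):=(k(q+1)+1)^k$. This is a non-decreasing function of $N$, and $M(N)=O(\log^kN)$.

\begin{proposition}\label{prop:rec}
For all $N\geq1$,
\[
\rho(N)\leq\rho(\lfloor N/2\rfloor)+\tau\,\bigl(1+\rho(M(N))\bigr).
\]
\end{proposition}

\begin{proof}
Let $D$ have at most $N$ constraints and satisfy~\eqref{eq:V}. For $0\leq j\leq\tau$, put
\[
r_j:=\rho(\lfloor N/2\rfloor)+(\tau-j)\bigl(1+\rho(M(N))\bigr).
\]
We prove by downward induction on $j$ that $\Gamma^{r_j}(D)_S\subseteq U$ whenever $(S,U)$ has a $j$-weak derivation. The case $j=0$, together with Lemma~\ref{lem:complete}, gives the proposition.

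If $j=\tau$, then $(S,U)$ is small. Let $\tilde D\supseteq D$ be the system which keeps only the at most $\lfloor N/2\rfloor$ constraints witnessing this. Then
\[
\Gamma^{r_\tau}(D)_S\subseteq\Gamma^{r_\tau}(\tilde D)_S=\Sol_S(\tilde D)\subseteq U.
\]

Now let $j<\tau$, and take $T$ and $X$ from Lemma~\ref{lem:weaken}. Put $D':=\Gamma^{r_{j+1}}(D)$. Every subtree of $T-X$ is $(j+1)$-weak, so the induction hypothesis gives $D'_{\beta(u)}\subseteq U_{T-X}(u)$ for all nodes $u$. Let $Y:=S\cup\bigcup X$ and $J:=\Gamma(D')|_Y$. By Lemma~\ref{lem:restore}, $\Sol_S(J)\subseteq U$. Since $|Y|\leq k(q+1)$, the system $J$ has at most $M(N)$ constraints. Observation~\ref{obs:gamma} now yields
\[
\Gamma^{r_j}(D)_S=\Gamma^{\rho(M(N))}\bigl(\Gamma(D')\bigr)_S\subseteq\Gamma^{\rho(M(N))}(J)_S=\Sol_S(J)\subseteq U.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Iterating Proposition~\ref{prop:rec} gives
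\begin{equation}\label{eq:rec}
\rho(N)\leq\tau\,(\log_2N+1)\bigl(1+\rho(M(N))\bigr).
\end{equation}
By Lemma~\ref{lem:poly}, $\rho$ is polynomially bounded. Inserting this into the right-hand side of~\eqref{eq:rec} gives $\rho(N)=(\log N)^{O(1)}$. Inserting the new bound gives $\rho(N)\leq\log N\,(\log\log N)^{O(1)}$, and a third application gives
\[
\rho(N)\leq\log N\,\log\log N\,(\log\log\log N)^{O(1)}=O\bigl(\log N\,(\log\log N)^2\bigr).
\]
The system of an instance with $n$ variables has at most $(n+1)^k$ constraints, which proves the bound on the number of rounds.

The instance is unsatisfiable if, and only if, the final system has an empty relation. By Lemma~\ref{lem:round}, each round is computed by a uniform circuit of polynomial size and depth $O(\log^2n)$. The total depth is $O(\log^3n\,(\log\log n)^2)$, so $\Csp(\sA)\in\NC^4$.
\end{proof}

For the corollary, we translate rounds into pathwidth.

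\begin{lemma}\label{lem:pathwidth}
Let $D$ be the system of an instance $\mathcal I$. If $\Gamma^r(D)$ has an empty relation, then $\mathcal I$ admits a homomorphism from an unsatisfiable instance of pathwidth $O(r+1)$.
\end{lemma}

\begin{proof}
Let $c\geq w$ be at least the largest arity of a relation of $\sA$. We show by induction on $r$ that $\Gamma^r(D)_S$ is the projection onto $S$ of the solution set of an instance with the following properties: it maps homomorphically to $\mathcal I$, fixing $S$, and it has a path decomposition with bags of size at most $c(r+1)$, all containing $S$.

For $r=0$, take one copy of each constraint used in the definition of $D_S$, with fresh variables outside $S$. For the inductive step, $\Gamma^{r+1}(D)_S$ is defined by finitely many path patterns over $\Gamma^r(D)$. Glue them along their roots and concatenate their sequences of bags. Then replace each atom by the instance provided by the induction hypothesis. To do so, insert the bags of that instance after a bag $B$ containing the atom, and add $B$ to each of them. This increases the size of the bags by at most $w$.
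\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Homomorphically equivalent structures have the same satisfiable instances. By Lemma~\ref{lem:core}, we may thus assume that $\sA$ has bounded strict width. Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:pathwidth}.
\end{proof}

\section{Strict width two, and a LOGCFL-complete template}

\subsection{Proof of Theorem~\ref{thm:two}}

By Lemma~\ref{lem:core}, we may assume that $\sA$ has strict width $2$. We use the notation of Section~\ref{sec:main} with $m=2$, and write $D_x$ for $D_{\{x\}}$. Call a system \emph{binary} if all its constraints have at most two variables. The system of an instance is binary.

\begin{lemma}\label{lem:two}
Let $D$ be a binary system without solutions in which every $D_x$ contains at most $s$ orbits. Then $\Gamma^s(D)$ has an empty relation.
\end{lemma}

\begin{proof}
We use induction on $s$. We may assume that no $D_x$ is empty, which also settles the case $s=0$. Let $D':=\Gamma(D)$, and let $Y$ be the set of variables $x$ with $D'_x\neq D_x$. Let $J$ be the binary system on $Y$ formed by the unary and binary relations of $D'$. Each $J_x$ contains at most $s-1$ orbits. If $J$ has no solution, we conclude by the induction hypothesis and Observation~\ref{obs:gamma}. Suppose, then, that $J$ has a solution, the empty map if $Y=\emptyset$. We extend it to a solution of $D$, which is a contradiction.

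A \emph{walk} is a sequence of variables $x_0,\dots,x_\ell$, with $\ell\geq0$, in which consecutive entries are distinct. Its \emph{relation} is the set of pairs $(a_0,a_\ell)$ for which there are $a_1,\dots,a_{\ell-1}$ such that $a_i\in D_{x_i}$ and $(a_i,a_{i+1})\in D_{\{x_i,x_{i+1}\}}$ for all $i$. Call a map $g\colon Z\to A$ \emph{compatible} if $(g(u),g(v))$ lies in the relation of every walk from $u$ to $v$, for all $u,v\in Z$, including $u=v$. A walk is a path pattern rooted at its endpoints, once these are identified in the case of a closed walk. Hence:
\begin{enumerate}
\item every solution of $J$ is compatible;
\item if $z\notin Y$ and $c\in D_z$, then $(c,c)$ lies in the relation of every closed walk at $z$.
\end{enumerate}
A compatible map on $V$ is a solution of $D$. It therefore suffices to extend a compatible map $g$ on $Z\supseteq Y$ to any $z\notin Z$. By~(2), we only need $c\in D_z$ such that $(g(u),c)$ lies in the relation of every walk from any $u\in Z$ to $z$. If $Z=\emptyset$, any $c\in D_z$ will do.

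Otherwise, since there are finitely many pp-definable binary relations, it is enough to treat finitely many walks $p_1,\dots,p_t$, starting at $u_1,\dots,u_t\in Z$. Let $R_i$ be the relation of $p_i$, and put
\[
R:=\{(a_1,\dots,a_t)\mid \text{there is } c\in D_z \text{ with } (a_i,c)\in R_i\text{ for all }i\}.
\]
Applying~(2) to the reverse of $p_i$ followed by $p_i$, we see that every $c\in D_z$ has an $R_i$-predecessor. The projection of $R$ onto two coordinates $i\neq j$ is therefore the relation of the walk consisting of $p_i$ followed by the reverse of $p_j$. This relation contains $(g(u_i),g(u_j))$. Taking $j=i$ shows in the same way that $g(u_i)$ lies in the $i$-th projection of $R$. By Lemma~\ref{lem:decomp}, $(g(u_1),\dots,g(u_t))\in R$, which provides $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $s$ be the number of orbits of $\Aut(\sA)$ on $A$. By Lemma~\ref{lem:two}, $s$ rounds of path closure detect every unsatisfiable instance. Lemma~\ref{lem:pathwidth} gives bounded pathwidth duality. By Lemma~\ref{lem:round} and the closure of $\NL$ under complement, a constant number of rounds can be evaluated in $\NL$.
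\end{proof}

\subsection{Proof of Proposition~\ref{prop:logcfl}}

The class $\LOGCFL$ consists of the problems which reduce in logarithmic space to a context-free language. It is closed under complement~\cite{BCDRT}, and it equals the class of problems accepted by alternating logspace machines with accepting trees of polynomial size~\cite{Ruzzo}.

The random ordered graph $(G;<,E)$ is the homogeneous structure whose finite substructures are the finite linearly ordered graphs; it is finitely bounded. Consider its first-order reduct with the relations
\begin{align*}
P(x,y)&:\iff x<y\wedge E(x,y),\\
N(x,y)&:\iff x<y\wedge\neg E(x,y),\\
R(x,y,z)&:\iff x<y<z\wedge\bigl(E(x,y)\wedge E(y,z)\Rightarrow E(x,z)\bigr).
\end{align*}

\begin{proof}[Proof of Proposition~\ref{prop:logcfl}]
Given an instance, draw an arc $x\to y$ for every constraint $P(x,y)$ or $N(x,y)$, and arcs $x\to y\to z$ for every constraint $R(x,y,z)$. Call a pair \emph{forced} if it belongs to the least set which contains all pairs constrained by $P$, and which contains $(x,z)$ whenever it contains $(x,y)$ and $(y,z)$ and $R(x,y,z)$ is a constraint. The instance is satisfiable if, and only if, the digraph is acyclic and no pair constrained by $N$ is forced. Necessity is clear. For sufficiency, order the variables topologically and take the forced pairs as edges.

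The leaves of a tree witnessing that a pair is forced form a directed walk. If the digraph is acyclic, the tree therefore has fewer leaves than there are variables. An alternating logspace machine can thus certify unsatisfiability, by a cycle or by such a tree, with an accepting tree of polynomial size. Hence the CSP is in $\LOGCFL$.

For hardness, fix a context-free grammar in Chomsky normal form, and let $a_1\cdots a_n$ be a non-empty word. An \emph{item} is a triple $(X,i,j)$ with $X$ a nonterminal and $0\leq i<j\leq n$. It is \emph{true} if $X$ generates $a_{i+1}\cdots a_j$. Introduce variables $l_\alpha,r_\alpha$ for each item $\alpha$. Impose $P(l_\alpha,r_\alpha)$ whenever $\alpha=(X,i-1,i)$ and $X\to a_i$ is a production. For all items $\alpha=(X,i,j)$, $\beta=(X',i,h)$, $\gamma=(X'',h,j)$ such that $X\to X'X''$ is a production, impose
\begin{gather*}
P(l_\alpha,l_\beta),\quad P(r_\beta,l_\gamma),\quad P(r_\gamma,r_\alpha),\\
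R(l_\alpha,l_\beta,r_\beta),\quad R(l_\alpha,r_\beta,l_\gamma),\quad R(l_\alpha,l_\gamma,r_\gamma),\quad R(l_\alpha,r_\gamma,r_\alpha).
\end{gather*}
Finally, impose $N(l_\sigma,r_\sigma)$, where $\sigma$ is the item of the start symbol spanning the whole word.

Placing the variables of $(X,i,j)$ at $i+\frac1{3(j-i)}$ and $j-\frac1{3(j-i)}$ shows that the digraph is acyclic. For fixed $\alpha$, no item occurs both as $\beta$ and as $\gamma$. By induction on $j-i$, we obtain successively:
\begin{itemize}
\item $(l_\alpha,r_\beta)$ is forced if, and only if, $\beta$ is true;
\item $(l_\alpha,l_\gamma)$ is forced if, and only if, some $\beta$ matching $\alpha$ and $\gamma$ is true;
\item $(l_\alpha,r_\gamma)$ is forced if, and only if, in addition $\gamma$ is true;
\item $(l_\alpha,r_\alpha)$ is forced if, and only if, $\alpha$ is true.
\end{itemize}
The instance, which is computable in logarithmic space, is thus unsatisfiable precisely when the grammar generates the word. Since $\LOGCFL$ is closed under complement, the CSP is $\LOGCFL$-hard.
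\end{proof}

This template does not have bounded strict width, so it does not decide the question left open in the introduction. To see this, let $t>m$, and consider the relation on $(u_1,\dots,u_t,v_1,v_{t+1})$ defined by
\[
\exists v_2,\dots,v_t\ \bigwedge_{i=1}^{t}\bigl(R(u_i,v_i,v_{i+1})\wedge P(v_i,v_{i+1})\bigr).
\]
A tuple $(u,\dots,u,v,v')$ with $u<v<v'$, $P(u,v)$, and $N(u,v')$ is not in this relation, but any one of its first $t$ entries can be changed so that it is. Hence the conclusion of Lemma~\ref{lem:decomp} fails for every $m$.

\begin{thebibliography}{99}

\bibitem{BP} K.~A. Baker and A.~F. Pixley. Polynomial interpolation and the Chinese remainder theorem for algebraic systems. \emph{Math. Z.} 143, 1975.

\bibitem{BKW} L. Barto, M. Kozik, and R. Willard. Near unanimity constraints have bounded pathwidth duality. In \emph{LICS}, 2012.

\bibitem{Cores} M. Bodirsky. Cores of countably categorical structures. \emph{Log. Methods Comput. Sci.} 3(1), 2007.

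\bibitem{Book} M. Bodirsky. \emph{Complexity of Infinite-Domain Constraint Satisfaction}. Cambridge University Press, 2021.

\bibitem{BD} M. Bodirsky and V. Dalmau. Datalog and constraint satisfaction with infinite templates. \emph{J. Comput. Syst. Sci.} 79(1), 2013.

\bibitem{BCDRT} A. Borodin, S.~A. Cook, P.~W. Dymond, W.~L. Ruzzo, and M. Tompa. Two applications of inductive counting for complementation problems. \emph{SIAM J. Comput.} 18(3), 1989.

\bibitem{Dalmau} V. Dalmau. Linear Datalog and bounded path duality of relational structures. \emph{Log. Methods Comput. Sci.} 1(1), 2005.

\bibitem{DK} V. Dalmau and A. Krokhin. Majority constraints have bounded pathwidth duality. \emph{European J. Combin.} 29(4), 2008.

\bibitem{Dechter} R. Dechter. From local to global consistency. \emph{Artificial Intelligence} 55(1), 1992.

\bibitem{DW} L. Dorochko and M. Wrona. Constraint satisfaction problems over finitely bounded homogeneous structures: a dichotomy between FO and L-hard. arXiv:2601.22691, 2026.

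\bibitem{FV} T. Feder and M.~Y. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory. \emph{SIAM J. Comput.} 28(1), 1998.

\bibitem{Imm} N. Immerman. Nondeterministic space is closed under complementation. \emph{SIAM J. Comput.} 17(5), 1988.

\bibitem{LT} B. Larose and P. Tesson. Universal algebra and hardness results for constraint satisfaction problems. \emph{Theoret. Comput. Sci.} 410(18), 2009.

\bibitem{MNPW} A. Mottet, T. Nagy, M. Pinsker, and M. Wrona. Collapsing the bounded width hierarchy for infinite-domain constraint satisfaction problems: when symmetries are enough. \emph{SIAM J. Comput.} 53(6), 2024.

\bibitem{NP} T. Nagy and M. Pinsker. Strict width for constraint satisfaction problems over homogeneous structures of finite duality. arXiv preprint, February 2024.

\bibitem{NPW} T. Nagy, M. Pinsker, and M. Wrona. New sufficient algebraic conditions for local consistency over homogeneous structures of finite duality. arXiv:2502.02090, 2025.

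\bibitem{Ruzzo} W.~L. Ruzzo. Tree-size bounded alternation. \emph{J. Comput. Syst. Sci.} 21(2), 1980.

\bibitem{Sze} R. Szelepcs\'enyi. The method of forced enumeration for nondeterministic automata. \emph{Acta Inform.} 26(3), 1988.

\bibitem{UVG} J.~D. Ullman and A. Van Gelder. Parallel complexity of logical query programs. \emph{Algorithmica} 3, 1988.

\bibitem{UY} J.~D. Ullman and M. Yannakakis. High-probability parallel transitive-closure algorithms. \emph{SIAM J. Comput.} 20(1), 1991.

\bibitem{WronaSTACS} M. Wrona. Relational width of first-order expansions of homogeneous graphs with bounded strict width. In \emph{STACS}, 2020.

\bibitem{WronaLICS} M. Wrona. On the relational width of first-order expansions of finitely bounded homogeneous binary cores with bounded strict width. In \emph{LICS}, 2020.

\bibitem{Wrona24} M. Wrona. Quasi directed J\'onsson operations imply bounded width (for fo-expansions of symmetric binary cores with free amalgamation). arXiv:2402.16540, 2024.

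\end{thebibliography}

\end{document}
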